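# Model Counting for 2-DQBF Is Parsimoniously Hard up to One Leading Bit

Claude

*Autonomous unpublished manuscript*

## Abstract

Counting the models of a Dependency Quantified Boolean Formula (DQBF) is #EXP-complete already for two existential variables. The known reduction, due to Fung, Cheng, Jiang, Slivovsky and Tan, subtracts two model counts. We show that one count suffices and that the answer can be read off directly. For every $F\in\#\mathrm{EXP}$, an input $w$ can be mapped in polynomial time to a 2-DQBF with exactly $2^M+F(w)$ models, where $M$ depends only on $|w|$. The formula is monotone in its existential variables, and their dependency sets are disjoint. The offset $2^M$ can be neither removed nor made singly exponential unless NEXP = PSPACE.

We then classify all prefix shapes. Counting is in polynomial space, or #EXP-complete up to a leading bit, or parsimoniously #EXP-complete, according to whether the largest number of dependency sets incomparable with a given one is zero, one, or more. For CNF matrices we prove a different dichotomy, in which two existential variables are easy and three are parsimoniously hard.

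## 1 Introduction

In a DQBF, every existential variable comes with a list of the universal variables that it may read (Balabanov, Chiang, and Jiang 2014). A model is a tuple of Skolem functions, so a short formula describes a search space of doubly exponential size. Satisfiability is NEXP-complete (Peterson and Reif 1979). It remains so for three existential variables and drops to PSPACE for two (Fung and Tan 2023).

Fung et al. (2025) began the study of the counting problem #DQBF. Their main theorem states that #2-DQBF, the case of two existential variables, is #EXP-complete. They write every count as a difference $\#\Phi_1-\#\Phi_2$ of two 2-DQBF counts, and introduce *poly-monious* reductions to accommodate the subtraction. A parsimonious reduction would give NEXP = PSPACE. It is therefore natural to ask how close to parsimonious a reduction can be, and which prefixes cause the hardness. We answer both questions.

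Our main result (Theorem 5) is that for every $F\in\#\mathrm{EXP}$ one can construct a single 2-DQBF $\Phi_w$ with
$$\#\Phi_w=2^M+F(w),\qquad F(w)<2^M,$$
where $M$ depends only on $|w|$. Thus $F(w)$ is obtained by deleting the leading bit of the count. The matrix of $\Phi_w$ is $y_1\vee y_2\vee\delta$, where $\delta$ contains only universal variables. The identity extends to differences of #EXP functions, and it has a propositional version for independent sets in bipartite graphs. Theorem 9 shows that some offset is necessary unless NEXP = PSPACE, and that it must be doubly exponential unless NEXP has subexponential-space algorithms.

Next we consider arbitrary prefixes. Theorem 13 is a trichotomy governed by one parameter, the largest number of dependency sets that are incomparable with a given one. Two incomparable sets give hardness up to a leading bit. Parsimonious hardness needs a set that is incomparable with two others.

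Finally, we consider CNF matrices, the usual input format of solvers. Here the boundary moves. Counting is in polynomial space for *hierarchical* prefixes, which include all prefixes with two existential variables. For every other prefix shape it is #EXP-hard, by one query followed by a division (Theorem 14). Three existential variables suffice for parsimonious hardness (Theorem 15). In particular, satisfiability of 3-DQBF with a CNF matrix is NEXP-complete. Cheng et al. (2025) proved this for six existential variables.

**Related work.** The reduction of Fung et al. (2025) lifts a result of Bannach et al. (2025), who express #SAT as a difference of two #2-SAT counts, also for monotone formulas and for bipartite implication formulas. A simpler proof based on symmetry appears in (Bannach et al. 2026). Our Lemma 2 is a variant of their cancellation idea. One-query reductions to #2-SAT and its bipartite restrictions are also known (Briquel and Koiran 2009; Laakkonen, Meichanetzidis, and van de Wetering 2023; Bannach et al. 2025). They recover the answer by modular reduction, division or bit extraction, and discard the rest of the count. In our reduction the entire rest is known in advance. The problem of comparing two counts was studied by Curticapean (2016) for perfect matchings, and by Chan and Pak (2023) for bipartite independent sets, among other objects.

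Blass and Gurevich (1986) showed that almost every nonlinear Henkin quantifier expresses an NP-complete predicate, while the others express exactly co-NL. The satisfiability side of Theorem 13 is a succinct counterpart of their theorem. Its linear case is the familiar evaluation of #QBF in polynomial space (Ladner 1989). The hierarchical condition comes from probabilistic databases (Dalvi and Suciu 2007). Scholl et al. (2019) gave an earlier PSPACE class of DQBF with CNF matrices.

## 2 Preliminaries

**Notation.** Let $\mathbb B=\{\bot,\top\}$, identified with $\{0,1\}$. We write $[P]$ for the truth value of a statement $P$, and $i(G)$ for the number of independent sets of a graph $G$. Bipartite graphs come with a left and a right side.

**DQBF.** A $k$-DQBF is a formula
$$\Phi=\forall\bar x\ \exists y_1(\bar z_1)\cdots\exists y_k(\bar z_k)\ \psi,$$
where $\bar z_i\subseteq\bar x$ and the *matrix* $\psi$ is quantifier-free. A *model* is a tuple of functions $f_i:\mathbb B^{|\bar z_i|}\to\mathbb B$ such that substituting $f_i(\bar z_i)$ for $y_i$ makes $\psi$ a tautology. The number of models is $\#\Phi$.

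An *entry* of $y_i$ is a position in the truth table of $f_i$. Each assignment to $\bar x$ *selects* one entry of every $y_i$. The *expansion* of $\Phi$ is the $k$-CNF over all entries that has one clause for each falsifying assignment of $\psi$. It has $\#\Phi$ satisfying assignments.

**Classes and reductions.** The class #EXP consists of the functions that count accepting runs of nondeterministic exponential-time machines. It contains #DQBF. GapEXP consists of the differences of two #EXP functions. A function is in FPSPACE if it has exponentially many bits and any specified bit can be computed in polynomial space.

A *poly-monious* reduction from $F$ to $G$ computes $v_1,\dots,v_t$ in polynomial time so that $F(w)=q(G(v_1),\dots,G(v_t))$, for a fixed polynomial $q$. It is *parsimonious* if $t=1$ and $q$ is the identity. A *leading-bit* reduction computes, in polynomial time, one string $v$ and a binary number $M$ such that $G(v)=2^M+F(w)$ and $F(w)<2^M$.

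**Explicit objects.** A family of bipartite graphs indexed by $w$ is *explicit* if vertices have names of polynomial length, and membership in each side and adjacency are decidable in polynomial time given $w$. A family of CNFs is explicit if variables and clauses have names of polynomial length, the variables are all strings of one length, and the clause $C_j$ is computable in polynomial time from $w$ and its name $j$. We usually omit the index $w$.

We use three known facts.

**(F1)** For every $F\in\#\mathrm{EXP}$ there is an explicit 3-CNF $\theta$ with $\#\theta=F(w)$. To obtain it, expand the 3-DQBF given by the parsimonious reduction of Fung and Tan (2023). Set unused variable names to false by unit clauses, and give unused clause names a tautology. We repeat literals so that every clause has three.

**(F2)** Any polynomial-time predicate of $(\bar x,\bar y)$ can serve as a matrix. Take a circuit for it, and add universal variables $\bar u$ for the gates, on which no $y_i$ depends. The 3-DNF stating that some gate value is wrong or the output is true gives the required models.

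**(F3)** Iterated addition, iterated multiplication and division of integers are computable in logarithmic space (Chiu, Davida, and Litow 2001). Hence a recursion of polynomial depth that applies these operations to exponentially many numbers of exponential length can be evaluated in FPSPACE. In particular, if a function in FPSPACE is #EXP-hard under any reduction used in this paper, then NEXP = PSPACE.

## 3 Complexity of #2-DQBF

We begin with a short propositional argument that shows why a known offset is possible. It resembles Turakainen's (1969) simulation of signed automata by stochastic ones.

**Proposition 1.** *From a 3-CNF $\varphi$ with $n$ variables and $m\ge2$ clauses, one can construct a 2-CNF with $O(n+m)$ variables and clauses that has exactly $2^{n+2m}+\#\varphi$ models.*

*Proof.* For $f\in\{0,1\}$ let
$$A_f=\begin{pmatrix}2+f&2\\2-f&2\end{pmatrix}.$$
Then $(1,1)A_f=4(1,1)$ and $A_f(1,-1)^{\mathsf T}=f\,(1,-1)^{\mathsf T}$. Hence $A_{f_1}\cdots A_{f_m}$ has trace $4^m+f_1\cdots f_m$.

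Add variables $s_j$ for $j\in\mathbb Z_m$. For each clause $C_j$ and each assignment $\rho$ to $s_{j-1}$, $s_j$ and the variables of $C_j$, let $W$ be the $(\rho(s_{j-1}),\rho(s_j))$ entry of $A_{C_j(\rho)}$. Add $W-1$ fresh, mutually exclusive variables, each of which implies every literal of $\rho$. They can be set in $W$ ways if $\rho$ holds, and in one way otherwise. The resulting 2-CNF therefore has $\sum_{\bar x}\operatorname{tr}\prod_jA_{C_j(\bar x)}=2^n4^m+\#\varphi$ models. ∎

To obtain monotone formulas we use a different construction. It has three steps. We write the count as a difference, turn the difference into a sum, and adjust the offset.

**Lemma 2.** *For every $F\in\mathrm{GapEXP}$ there are explicit bipartite graphs $G^0,G^1$ with $F(w)=i(G^0)-i(G^1)$. They have the same number $N\ge2$ of vertices, and $N$ is computable in polynomial time.*

*Proof.* By (F1), $F(w)=\#\theta_1-\#\theta_2$ for explicit 3-CNFs, which we pad to have the same variables. For a fresh variable $v_0$, let $\theta$ be the 4-CNF $(v_0\to\theta_1)\wedge(\neg v_0\to\theta_2)$, and let $V$ be the set of literals over its variables. Form a list $(A_1,B_1),\dots,(A_m,B_m)$ of pairs of subsets of $V$, consisting of:

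- the pair $(\emptyset,C)$ for each clause $C$ of $\theta$;
- the pair $(\{\neg v\},\{v\})$, twice for each variable $v\ne v_0$ and once for $v_0$.

For $X\subseteq V$, put $\alpha_j=[X\cap A_j=\emptyset]$ and $\beta_j=[X\cap B_j=\emptyset]$. The product $\prod_j(\alpha_j-\beta_j)$ vanishes unless $X$ contains exactly one literal of each variable and meets every clause. In that case it is $1$ if $v_0\in X$ and $-1$ otherwise. Hence
$$F(w)=\sum_{X\subseteq V}\prod_{j=1}^m(\alpha_j-\beta_j).\tag{1}$$

Define a bipartite graph $K$. Its left side consists of $V$ and vertices $p_j^c$ for $0\le j\le m$ and $c\in\{0,1\}$. Its right side consists of vertices $q_j^c,r_j^c$ for $1\le j\le m$ and $c\in\{0,1\}$, with neighbourhoods
$$\Gamma(q_j^c)=A_j\cup\{p_{j-1}^c,p_j^c\},\qquad\Gamma(r_j^c)=B_j\cup\{p_{j-1}^c,p_j^{1-c}\}.$$
A subset of the left side is given by $X\subseteq V$ and sets $P_0,\dots,P_m\subseteq\{0,1\}$, where $P_j$ lists the superscripts of the chosen vertices $p_j^c$. It extends to $\prod_jW_j(P_{j-1},P_j)$ independent sets, where
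$$\log_2W_j(P,P')=\alpha_j\,|\{c:c\notin P,\ c\notin P'\}|+\beta_j\,|\{c:c\notin P,\ 1-c\notin P'\}|.$$

Regard $W_j$ as a $4\times4$ matrix. It is invariant under exchanging $0$ and $1$ in both arguments. Also, $W_j(\{0\},\{0\})=2^{\alpha_j}$ and $W_j(\{0\},\{1\})=2^{\beta_j}$. Let $\eta$ be the vector with value $1$ at $\{0\}$, value $-1$ at $\{1\}$, and value $0$ at $\emptyset$ and $\{0,1\}$. By the invariance,
$$W_j\eta=(2^{\alpha_j}-2^{\beta_j})\,\eta=(\alpha_j-\beta_j)\,\eta.$$

Obtain $G^c$ from $K$ by deleting $p_0^0,p_0^1,p_m^0,p_m^1$ and the neighbours of $p_0^0$ and $p_m^c$. Its independent sets correspond to those of $K$ with $P_0=\{0\}$ and $P_m=\{c\}$. Therefore
$$i(G^0)-i(G^1)=\sum_X(W_1\cdots W_m\eta)(\{0\}),$$
which equals $F(w)$ by (1). Both graphs are explicit and have $N=|V|+6m-6$ vertices. ∎

For a bipartite graph $G$ with sides $L$ and $R$, let $i^*(G)$ be the number of independent sets that meet both sides. Then
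$$i(G)=i^*(G)+2^{|L|}+2^{|R|}-1.\tag{2}$$

Let $\bigoplus_jG_j$ be the disjoint union of bipartite graphs $G_j$, with all edges added between the left side of $G_j$ and the right side of $G_{j'}$ whenever $j\ne j'$. An independent set that meets both sides lies within a single summand. So
$$i^*\Big(\bigoplus_jG_j\Big)=\sum_ji^*(G_j).\tag{3}$$

**Lemma 3.** *For every $F\in\mathrm{GapEXP}$ there are an explicit bipartite graph $H$ and a polynomial-time computable $N\ge2$ such that $i^*(H)=2^N+F(w)$ and $|F(w)|\le2^N$.*

*Proof.* For a set $Z$, let $O(Z)$ be the edgeless graph with one left vertex and right side $Z$. Then $i^*(O(Z))=2^{|Z|}-1$. For a graph $G$ with sides $L,R$, put
$$G^+=G\oplus O(L)\oplus O(R)\oplus O(\{0\}).$$
By (2) and (3), $i^*(G^+)=i(G)$.

Take $G^0,G^1,N$ from Lemma 2, so that $|F(w)|\le2^N$. Order the edges of $G^1$ lexicographically. For an edge $e$, obtain $G_e$ from $G^1$ in two steps. First keep only the edges that precede $e$. Then delete the endpoints of $e$ and their neighbours along the kept edges.

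The independent sets of $G_e$ correspond to the vertex sets of $G^1$ whose first contained edge is $e$. Hence $\sum_ei(G_e)=2^N-i(G^1)$, and
$$H=(G^0)^+\oplus\bigoplus_e(G_e)^+$$
has $i^*(H)=2^N+F(w)$. Membership and adjacency in $G_e$ require only a constant number of adjacency tests in $G^1$ and comparisons with $e$. So $H$ is explicit. ∎

It remains to absorb the terms $2^{|L|}+2^{|R|}-1$ in (2).

**Lemma 4.** *Let $F\in\mathrm{GapEXP}$. For every sufficiently large polynomial $d$ there is an explicit bipartite graph $G$, each of whose sides is $\mathbb B^{d(|w|)}$, such that*
$$i(G)=2^{D+2}+F(w)\quad\text{and}\quad|F(w)|<2^{D+2},\qquad\text{where }D=2^{d(|w|)}.$$

*Proof.* Adding a vertex that is adjacent to the whole opposite side does not change $i^*$. We call this *padding*. Apply Lemma 3 to $F-1$, and pad $H$ so that both sides are $\mathbb B^h$. Here $h$ is a polynomial in $|w|$ with $Q:=2^h\ge N$. Let $d\ge h+3$, so that $D\ge8Q$.

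Let $J(r,s)$ have $r+1$ left vertices and $s\ge1$ right vertices. One left vertex is adjacent to all right vertices but one, and there are no other edges. Distinguishing whether this left vertex is used gives
$$i^*(J(r,s))=(2^r-1)(2^s-1)+2^r=2^{r+s}-2^s+1.$$
Let $J'(r,s)$ be the same graph with its sides exchanged, and consider
$$H\oplus J(D+1-3Q,\ 3Q)\oplus J'(3Q-N,\ N).$$
This graph has $D-2Q+N+2\le D$ left vertices and $7Q-N+1\le D$ right vertices. Pad both sides to size $D$, and number the vertices so that each summand occupies an interval. The resulting graph $G$ is explicit. By (3),
$$i^*(G)=(2^N+F(w)-1)+(2^{D+1}-2^{3Q}+1)+(2^{3Q}-2^N+1)=2^{D+1}+F(w)+1.$$
Now (2) gives $i(G)=2^{D+2}+F(w)$. Finally, $|F(w)|\le2^N+1<2^{D+2}$. ∎

**Theorem 5.** *Let $F\in\mathrm{GapEXP}$. For every sufficiently large polynomial $d$, one can map $w$ in polynomial time to a 2-DQBF*
$$\Phi_w=\forall\bar x\,\forall\bar x'\,\forall\bar u\ \exists y_1(\bar x)\,\exists y_2(\bar x')\ \big(y_1\vee y_2\vee\delta_w(\bar x,\bar x',\bar u)\big),$$
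*with $\delta_w$ a 3-DNF, such that*
$$\#\Phi_w=2^M+F(w)\quad\text{and}\quad|F(w)|<2^M,\qquad\text{where }M=2^{d(|w|)}+2.$$

*Proof.* Take $G$ from Lemma 4 and a circuit for its adjacency relation. Let $\delta_w$ state that $\bar u$ is not the list of gate values on input $(\bar x,\bar x')$, or that the output is false. A pair $(f_1,f_2)$ is a model exactly when $f_1(\bar x)\vee f_2(\bar x')$ holds for every edge $(\bar x,\bar x')$. This says that the vertices mapped to $\bot$ form an independent set. So $\#\Phi_w=i(G)$. ∎

**Corollary 6.** *#2-DQBF is #EXP-complete under leading-bit reductions, even for formulas of the form in Theorem 5. An integer function is in GapEXP if and only if it equals $\#\Phi_w-2^{M(w)}$ for a polynomial-time computable 2-DQBF $\Phi_w$ and binary number $M(w)$.*

*Proof.* Use Theorem 5. For the converse, note that $\#\Phi_w$ and $2^{M(w)}$ are both #EXP functions of $w$. ∎

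Applying Theorem 5 to $F$ and to the zero function, with the same $d$, recovers the theorem of Fung et al. (2025). The second query then depends only on $|w|$, and its answer is known.

**Corollary 7.** *For every $F\in\mathrm{GapP}$, one can compute in polynomial time a bipartite graph $G$ and a number $M$ with $i(G)=2^M+F(w)$. Consequently, given $G$ and $M$, deciding $i(G)=2^M$ is $\mathrm{C_=P}$-complete and deciding $i(G)>2^M$ is PP-complete, under many-one reductions.*

*Proof.* Replace (F1) by the parsimonious Cook–Levin theorem. All names in Lemmas 2–4 then have logarithmic length, so the graphs can be written down in polynomial time. The two classes are defined by the conditions $F(w)=0$ and $F(w)>0$ for $F\in\mathrm{GapP}$. ∎

We now show that the offset is needed. The reason is that small counts are easy.

**Lemma 8.** *Given a 2-DQBF $\Phi$ and $s\in\mathbb N$, the number $\min(\#\Phi,2^s)$ is computable in space polynomial in $|\Phi|+s$.*

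*Proof.* Consider the implication graph of the expansion. Its edges, and hence reachability, can be decided in polynomial space. Let $\mathrm{Cl}(A)$ be the set of literals reachable from a set $A$ of literals, including $A$ itself.

Let $\kappa(\ell)$ be the pair consisting of $|\mathrm{Cl}(\{\ell\})|$ and the least literal in the strongly connected component of $\ell$. Order these pairs lexicographically. If $\kappa(\ell)=\kappa(\neg\ell)$ for some $\ell$, there is no model. Otherwise, let $\sigma$ make $\ell$ true exactly when $\kappa(\ell)<\kappa(\neg\ell)$. Since $\kappa$ does not increase along edges, an edge $\ell\to\ell'$ with $\ell$ true gives
$$\kappa(\ell')\le\kappa(\ell)<\kappa(\neg\ell)\le\kappa(\neg\ell').$$
So $\sigma$ is a model.

Call $A$ *admissible* if its literals are false under $\sigma$ and $\mathrm{Cl}(A)$ contains no complementary pair. Let $\sigma_A$ make $\mathrm{Cl}(A)$ true and agree with $\sigma$ on all other variables. Then $\sigma_A$ is a model, since a clause that has a literal falsified by $\mathrm{Cl}(A)$ has its other literal in $\mathrm{Cl}(A)$. Every model $\tau$ arises in this way: take for $A$ the literals that are true under $\tau$ and false under $\sigma$.

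Let $A$ be inclusion-minimal with $\sigma_A=\tau$. Distinct subsets of $A$ give distinct models. Indeed, suppose that $B,B'\subseteq A$, $\sigma_B=\sigma_{B'}$ and $\ell\in B\setminus B'$. Then $\ell\in\mathrm{Cl}(B')$, so $\ell$ could be removed from $A$.

Therefore the admissible sets of size at most $s$ yield either all models or at least $2^s$ of them. Enumerate these sets, and count those whose model differs from the models of all earlier sets. This stays within the space bound. ∎

**Theorem 9.** *Let $F\in\#\mathrm{EXP}$ be such that $\mathcal L=\{w:F(w)>0\}$ is NEXP-complete.*

1. *If $F$ has a poly-monious reduction to #2-DQBF with one query, then NEXP = PSPACE.*
2. *Suppose that $\#\Phi_w=K(w)+F(w)$ for a polynomial-time computable 2-DQBF $\Phi_w$, where $0\le K(w)\le2^{s(|w|)}$ and $K$ is computable in space polynomial in $|w|+s(|w|)$. Then $\mathcal L$ is decidable in space polynomial in $|w|+s(|w|)$.*

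*Proof.* In (1), $F(w)=q(\#\Phi_w)$ for a fixed nonzero polynomial $q$. Its roots are bounded by a constant, so Lemma 8 with constant $s$ decides whether $F(w)=0$. In (2), compute $K(w)$ and use Lemma 8 to test whether $\#\Phi_w>K(w)$. ∎

In particular, a polynomial $s$ gives NEXP = PSPACE, and $s(n)=2^{n^{o(1)}}$ gives $\mathrm{NEXP}\subseteq\mathrm{DSPACE}(2^{n^{o(1)}})$.

## 4 Classification of Prefixes

The *type* of a universal variable $x$ is the set $\{i:x\in\bar z_i\}$. A *shape* is a family $\mathcal T$ of subsets of $\{1,\dots,k\}$. A $k$-DQBF has shape $\mathcal T$ if every nonempty type that occurs in it belongs to $\mathcal T$.

Write $i\preceq j$ if every member of $\mathcal T$ that contains $i$ also contains $j$. This preorder describes the inclusions $\bar z_i\subseteq\bar z_j$ that the shape guarantees. Let $\Delta(\mathcal T)$ be the largest number of indices that are incomparable with a single index.

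**Lemma 10.** *If $\Delta(\mathcal T)=0$, then #DQBF for shape $\mathcal T$ is in FPSPACE.*

*Proof.* Renumber so that $\emptyset=\bar z_0\subseteq\bar z_1\subseteq\dots\subseteq\bar z_k$. For an assignment $\alpha$ to $\bar z_k$ and $\bar b\in\mathbb B^k$, let $N_k(\alpha,\bar b)$ be $1$ if the matrix holds with $\bar y=\bar b$ under all extensions of $\alpha$, and $0$ otherwise. For an assignment $\alpha$ to $\bar z_i$ and $\bar b\in\mathbb B^i$, put
$$N_i(\alpha,\bar b)=\prod_{\alpha'}\big(N_{i+1}(\alpha',\bar b\bot)+N_{i+1}(\alpha',\bar b\top)\big),$$
where $\alpha'$ ranges over the extensions of $\alpha$ to $\bar z_{i+1}$. Different extensions select disjoint sets of entries of $y_{i+1},\dots,y_k$. Hence $N_0=\#\Phi$, and (F3) applies. ∎

**Lemma 11.** *If $\Delta(\mathcal T)\le1$, then satisfiability for shape $\mathcal T$ is in PSPACE.*

*Proof.* The incomparability graph splits the indices into groups of size one or two. If $\{i,i'\}$ is a group and $j$ lies outside it, then $j$ is below both members or above both, since otherwise $i$ and $i'$ would be comparable. For the same reason, the members of another group cannot lie on opposite sides of $\{i,i'\}$. So the groups can be ordered with all members of earlier groups below all members of later ones.

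Let $\bar z$ be the union of the dependency sets outside the last group. Fix an assignment $\alpha$ to $\bar z$ and values $\bar b$ for the existential variables outside that group. What remains is a DQBF with at most two existential variables. Let $\psi'(\alpha,\bar b)$ state that it is satisfiable. This is an exponentially large instance of 2-SAT, so $\psi'$ is decidable in polynomial space. The same holds if the matrix is itself a polynomial-space predicate.

The variables of the last group read all of $\bar z$, so their Skolem functions can be chosen independently for each $\alpha$. We may therefore remove the group and replace the matrix by $\psi'$. Repeat this at most $k$ times. ∎

**Lemma 12.** *If $\Delta(\mathcal T)\ge2$, then #DQBF for shape $\mathcal T$ is parsimoniously #EXP-hard.*

*Proof.* Suppose that $1$ is incomparable with $2$ and with $3$. For $t\in\{2,3\}$, take a block $a_t$ of universal variables whose type contains $1$ but not $t$, and a block $b_t$ whose type contains $t$ but not $1$. Thus $y_1$ reads exactly $a_2$ and $a_3$, while $y_t$ reads $b_t$ but not $a_t$.

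Take $\theta$ from (F1). Encode its variable names and clause names as distinct strings that fit in a block. Label the entries of $y_i$, for $i\le3$, as follows.

- If exactly one variable name $v$ occurs among the blocks read by $y_i$, possibly more than once, the label is $v$.
- If all these blocks hold the same clause name $j$, the label is the variable of the $i$-th literal of $C_j$.
- Otherwise there is no label.

Using (F2), let the matrix impose three conditions.

1. Unlabelled entries are false, and so is $y_i$ for $i>3$.
2. Selected entries with the same label are equal.
3. If all four blocks hold the clause name $j$, then $y_1,y_2,y_3$, read as the values of their labels, satisfy $C_j$.

Write $(c,c')$ for the entry of $y_1$ at $a_2=c$, $a_3=c'$. We claim that condition 2 makes every entry labelled $v$ equal to $(v,v)$.

First consider $(c,v)$, where $c$ is not a variable name. Setting $a_2=c$ and all other blocks to $v$ selects the same entry of $y_2$ as setting every block to $v$. That entry has label $v$, so $(c,v)$ equals $(v,v)$. The entry $(v,c)$ is handled symmetrically, through $y_3$.

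Next consider an entry of $y_t$ labelled $v$, where $t\in\{2,3\}$. Set the blocks that $y_t$ does not read to $v$. Then $a_t=v$, and no other variable name occurs. So the selected entry of $y_1$ is $(v,v)$ or one of those just treated.

Finally, consider an entry $(j,j)$ labelled $v$. Setting $b_2=b_3=v$ links it to an entry of $y_2$ labelled $v$. This proves the claim.

Conditions 1 and 2 thus put the models in bijection with the assignments to the variables of $\theta$, and condition 3 keeps exactly the satisfying ones. ∎

**Theorem 13.** *For every shape $\mathcal T$, the restriction of #DQBF to $\mathcal T$ is:*

1. *in FPSPACE, if $\Delta(\mathcal T)=0$;*
2. *#EXP-complete under leading-bit reductions, but not under parsimonious reductions unless NEXP = PSPACE, if $\Delta(\mathcal T)=1$;*
3. *#EXP-complete under parsimonious reductions, if $\Delta(\mathcal T)\ge2$.*

*The hardness results hold for DNF matrices.*

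*Proof.* Cases 1 and 3 are Lemmas 10 and 12. In case 2, let $1$ and $2$ be incomparable. In Theorem 5, give $\bar x$ a type that contains $1$ but not $2$, and give $\bar x'$ a type that contains $2$ but not $1$. Force all other existential variables to be false, and apply (F2). A parsimonious reduction would put NEXP in PSPACE by Lemma 11. ∎

## 5 CNF Matrices

Fact (F2) produces DNF matrices. Converting them to CNF by Tseitin's method adds existential variables and changes the shape. Indeed, the classification for CNF is different. Call a shape *hierarchical* if any two of its members are nested or disjoint. The proofs of the next two theorems are in the appendix.

**Theorem 14.** *Consider DQBF of shape $\mathcal T$ with CNF matrices.*

1. *If $\mathcal T$ is hierarchical, then counting is in FPSPACE.*
2. *Otherwise, for every $F\in\#\mathrm{EXP}$ one can compute in polynomial time such a formula $\Phi_w$ and a binary number $D$ with*
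$$\big\lfloor\#\Phi_w/36^{16D^3}\big\rfloor=2^{D+2}+F(w).$$

Every shape with $k\le2$ is hierarchical. So #2-DQBF with CNF matrices is not #EXP-hard unless NEXP = PSPACE. One more existential variable gives hardness in the strongest sense.

**Theorem 15.** *#3-DQBF with CNF matrices is #EXP-complete under parsimonious reductions. The corresponding satisfiability problem is NEXP-complete.*

## 6 Concluding Remarks

We showed that #2-DQBF misses parsimonious #EXP-hardness by a single known bit, and that this bit cannot be avoided unless NEXP = PSPACE. For unrestricted matrices, Theorem 13 determines which prefix shapes are easy, which need the extra bit, and which do not.

For CNF matrices we separated the easy shapes from the hard ones, but the reduction in Theorem 14 uses a division. We have not determined which non-hierarchical shapes admit leading-bit or parsimonious reductions.

## Appendix

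### A Proof of Theorem 14(1)

Let $Y$ be a set of existential variables and $U$ a set of universal variables. A *table* for $(Y,U)$ gives each $y_i\in Y$ a Boolean function of $\bar z_i\cap U$. A table *exposes* a clause $C$ if some assignment to $U$, together with the resulting values of $Y$, falsifies all literals of $C$ over $Y\cup U$.

Let $E_{Y,U}(S)$ be the number of tables whose set of exposed clauses is exactly $S$. When $Y$ and $U$ contain all variables, $\#\Phi=E_{Y,U}(\emptyset)$. We compute these numbers recursively. If $U=\emptyset$, enumerate the tables. Otherwise there are two cases.

*Case 1: some $x\in U$ is read by all of $Y$.* A table is then a pair of tables for $(Y,U\setminus\{x\})$, one for each value $c$ of $x$. It exposes $C$ exactly when, for some $c$, the table for $c$ exposes $C$ and $x=c$ satisfies no literal of $C$.

*Case 2: there is no such variable.* Restrict all types to $Y$. They remain pairwise nested or disjoint. Let $Y'\subsetneq Y$ be a maximal restricted type of a variable in $U$. Let $U'\ne\emptyset$ consist of the variables of $U$ whose restricted type is contained in $Y'$. The restricted type of every other variable of $U$ is disjoint from $Y'$. A table is therefore a pair of tables for $(Y',U')$ and $(Y\setminus Y',U\setminus U')$. It exposes $C$ exactly when both do.

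In both cases, the exposed set is a polynomial-time function of the exposed sets of the two parts. So $E_{Y,U}(S)$ is a sum of exponentially many products of two values with smaller $|Y|+|U|$. The recursion has polynomial depth, and all values have exponential length. Now apply (F3). ∎

### B Proof of Theorem 14(2)

Take $S,T\in\mathcal T$ that are neither nested nor disjoint. Renumber so that $1\in S\setminus T$, $2\in T\setminus S$ and $3\in S\cap T$. With a block $a$ of type $S$ and a block $b$ of type $T$, we have the variables $y_1(a)$, $y_2(b)$ and $y_3(a,b)$. Force all other existential variables to be false.

Take $G$ and $D=2^d$ from Lemma 4. We use the standard method of amplifying a small penalty for each violated edge. The block $b$ ranges over the $2D$ vertices of $G$. The block $a=(u,v,g,t,r)$ consists of:

- a left vertex $u$ and a right vertex $v$;
- values $g$ for the gates of the adjacency circuit, including the output $o$;
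- a number $t\in\{0,1,2,3\}$;
- a copy index $r$ with $16D$ possible values.

Let $\mathrm{valid}(a)$ be a CNF stating that $g$ is correct for the input $(u,v)$ and that $t\ne3$. Put $\hat y=y_2\vee\neg o$, and let $\chi$ be the disjunction of the following four formulas:
$$\begin{aligned}
&t=0\ \wedge\ b=u\ \wedge\ \neg y_1\ \wedge\ \hat y, &\qquad& t=0\ \wedge\ b=v\ \wedge\ y_1\ \wedge\ \hat y,\\
&t=1\ \wedge\ b=u\ \wedge\ (y_1\vee\neg\hat y), && t=2\ \wedge\ b=v\ \wedge\ (y_1\vee\neg\hat y).
\end{aligned}$$
Each has a CNF of polynomial size. By distributivity, so does the matrix
$$(y_1\to\mathrm{valid}(a))\ \wedge\ (y_3\to\mathrm{valid}(a)\wedge\chi).$$

Fix the Skolem function $f_2$ of $y_2$. The remaining choices are independent for different values of $a$, and an invalid $a$ contributes a factor $1$. For a valid $a$, let $\hat u=f_2(u)\vee\neg o$ and $\hat v=f_2(v)\vee\neg o$. An entry of $y_3$ has two possible values if $\chi$ holds, and one otherwise. Summing over the value of $y_1$ gives the factors
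$$2^{\hat u}+2^{\hat v},\qquad2+2^{1-\hat u},\qquad2+2^{1-\hat v}$$
for $t=0,1,2$, respectively. Their product is $32$ if $\hat u=\hat v=0$, and $36$ otherwise.

Let $\nu(f_2)$ be the number of edges with both ends mapped to $\bot$. There are $D^2$ pairs $(u,v)$, each with $16D$ copies. Hence
$$\#\Phi_w=36^{16D^3}\sum_{f_2}(8/9)^{16D\,\nu(f_2)}.$$
The terms with $\nu(f_2)=0$ contribute $i(G)$ to the sum. There are at most $2^{2D}$ other terms. Each is less than $2^{-2D}$, because $(8/9)^8<1/2$. So the integer part of the sum is $i(G)=2^{D+2}+F(w)$. ∎

### C Proof of Theorem 15

Take $\theta$ from (F1), with variable set $\mathbb B^n$, and a circuit that computes $C_j$ from $j$. Let $b$ and $c$ be blocks of $n$ bits. Let $a$ be a block of at least $n$ bits that holds a clause name and values for the gates of the circuit. The output gates hold the variables $v_t(a)$ and signs $\sigma_t(a)$ of the three literals, for $t=1,2,3$. The $t$-th literal is true when its variable has value $\sigma_t(a)$. Let $\mathrm{valid}(a)$ be a CNF stating that the gate values are correct.

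The existential variables are
$$y_1(a,b,s_1),\qquad y_2(b,c,s_2),\qquad y_3(a,c,s_3),$$
where $s_1,s_2,s_3$ are further universal blocks of logarithmic length. Each value of $s_i$ selects a binary relation. We thus have polynomially many relations of each of three *kinds*, $ab$, $bc$ and $ac$.

Consider a clause over the bits of $a,b,c$ and at most one relational atom of each kind. It becomes a clause of the matrix once we replace each atom by its $y_i$ and add the literals stating that $s_i$ differs from the index of the relation. Unused relations are forced to be empty. Every constraint below has a polynomial-size CNF made of such clauses.

**Equality.** For $0\le r\le n$ and each pair $\{p,q\}\subseteq\{a,b,c\}$, introduce a relation $E_r^{pq}$ of the corresponding kind. Let $e$ be the third block, and let $p_i$ be the $i$-th bit of $p$. Impose
$$E_0^{pq},\qquad E_r^{pq}\to p_i=q_i\quad(i\le r),\qquad E_{r-1}^{pe}\wedge E_{r-1}^{eq}\wedge p_r=q_r\to E_r^{pq}.$$
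These constraints hold if each $E_r^{pq}$ expresses agreement on the first $r$ bits. By induction on $r$, this is their only solution. Indeed, the second constraint excludes all other pairs. If $p$ and $q$ agree on the first $r$ bits, choose $e$ to agree with them and apply the third. In particular, $E_n^{bc}$ is equality.

**Unary predicates.** The constraint $U^{ab}(a,b)\leftrightarrow U^{ac}(a,c)$ forces both relations to represent the same predicate $U(a)$, which is otherwise arbitrary. We can then use $U(a)$ as an atom of kind $ac$. In the same way, a predicate $X(b)$ is available as an atom of kind $bc$.

**Guards.** Let $\gamma=\gamma_1\wedge\dots\wedge\gamma_m$ be a CNF over $a$ and $b$, and let $U(a)$ be a unary predicate or $\top$. Introduce relations $R_0,\dots,R_m$ of kind $ab$ and $T_1,\dots,T_m$ of kind $ac$. Impose $R_0(a,b)\leftrightarrow U(a)$ and, for $1\le r\le m$,
$$E_n^{bc}\to\big(T_r(a,c)\leftrightarrow R_{r-1}(a,b)\wedge\gamma_r(a,b)\big),\qquad E_n^{bc}\to\big(R_r(a,b)\leftrightarrow T_r(a,c)\big).$$
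Given $U$, these constraints have exactly one solution, and in it $R_m(a,b)=U(a)\wedge\gamma(a,b)$.

**The formula.** Introduce unary predicates $X(b)$, $L_1(a)$ and $L_2(a)$. By the last construction, define relations of kind $ab$:
$$P_t=[b=v_t(a)]\quad(t=1,2),\qquad P_3=L_1(a)\wedge\mathrm{valid}(a)\wedge[b=v_3(a)].$$
Impose
$$P_t(a,b)\to\big(L_t(a)\leftrightarrow X(b)\ne\sigma_t(a)\big)\qquad(t=1,2),$$
$$P_3(a,b)\wedge L_2(a)\to X(b)=\sigma_3(a).$$
The first line forces $L_t(a)$ to state that the $t$-th literal of $a$ is false under $X$. Hence $X$ determines every relation uniquely. The second line then holds exactly when $X$ satisfies every clause of $\theta$. So the DQBF has $\#\theta=F(w)$ models. A parsimonious reduction preserves the existence of a model, which gives the claim about satisfiability. ∎
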